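\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{An a priori estimate beyond the energy class and improved partial regularity for the surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The surface growth model $u_t+u_{xxxx}+\p_{xx}u_x^2=0$ is a scalar analogue of the three-dimensional Navier--Stokes equations, with an energy that is supercritical by the same amount. We prove an unconditional estimate that improves on the scaling of the energy: for an absolute constant $\delta>0$, solutions of any size remain bounded in $H^\delta$ away from the initial time. This holds for smooth solutions up to a possible blow-up time, and for a class of suitable weak solutions that exist globally for all $L^2$ data. In particular the energy cannot concentrate. We also show that at each time the singular set of such a solution has dimension at most $1-\delta$. Finally, for every suitable weak solution we prove that smallness of the dissipation at a single scale implies regularity. This lowers the bound on the box-counting dimension of the space-time singular set from $7/6$ to $1$.
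\end{abstract}

\section{Introduction}
This article concerns the surface growth model (SGM)
\begin{equation}\label{SGM}
u_t+u_{xxxx}+\p_{xx}u_x^2=0,
\end{equation}
posed on the torus $\T$ or locally in space-time. The equation arises in molecular beam epitaxy. Since the work of \citet{BR09,BR12} it has also served as a scalar model of the three-dimensional Navier--Stokes equations (NSE). It is invariant under $u\mapsto u(\lambda x,\lambda^4t)$, so the critical Sobolev space is $\dot H^{1/2}$. The energy identity
\begin{equation}\label{energy}
\|u(t)\|_{L^2(\T)}^2+2\int_s^t\|u_{xx}\|_{L^2(\T)}^2=\|u(s)\|_{L^2(\T)}^2
\end{equation}
therefore falls short by half a derivative, as it does for the NSE. It is not known whether smooth solutions can blow up.

So far the regularity theory of the SGM has run parallel to that of the NSE. \citet{SW05} constructed global weak solutions. \citet{OR19} proved an analogue of the theorem of \citet{CKN}: the singular set $S$ of a suitable weak solution satisfies
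\begin{equation}\label{known}
\mathcal P^1(S)=0\qquad\text{and}\qquad d_B(S\cap\mathcal K)\le 7/6
\end{equation}
for compact $\mathcal K\subset\T\times(0,\infty)$. Here $\mathcal P^1$ is the one-dimensional parabolic Hausdorff measure and $d_B$ is the upper box-counting dimension. \citet{O19} showed that weak solutions are smooth under a local Serrin condition on $u_x$. \citet{BOS21} proved smoothness outside $S$, and obtained higher integrability of $u_x$ under the assumption that a scale-invariant quantity is bounded. Further regularity criteria are due to \citet{CY19} and, in the presence of a force, to \citet{CLW26}.

Here we show that the SGM has more regularity than the energy suggests. Our main result is that there is an absolute constant $\delta>0$ such that
\begin{equation}\label{main1}
\|u(t)\|_{H^\delta(\T)}\le C(t_0)\big(1+\|u(0)\|_{L^2(\T)}\big)\qquad\text{for \emph{every} }t\ge t_0>0,
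\end{equation}
and
\begin{equation}\label{main2}
d_B\big(\{x:(x,t)\in S\}\big)\le1-\delta\qquad\text{for every }t>0.
\end{equation}
See Theorem \ref{thm_main} for the local statement and Corollary \ref{cor_torus} for the periodic one. No smallness and no bound on a critical norm are assumed. The result applies to every smooth solution, up to and including a possible blow-up time. It also applies to the weak solutions that we call entropy solutions, which are suitable and exist globally for all $L^2$ data (Theorem \ref{thm_exist}).

To our knowledge \eqref{main1} is the first a priori bound for large solutions in a Sobolev norm that scales better than the energy. It implies that $u$ is H\"older continuous in time with values in $L^2$, so that \eqref{energy} still holds at a first blow-up time. (See \citet{LS18} for the corresponding question for the NSE.) As for \eqref{main2}, note that at a fixed time \eqref{known} says only that the singular set has zero Lebesgue measure.

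Our second result concerns all suitable weak solutions. We show that smallness of $r^{-1}\int_{Q_r(z)}u_{xx}^2$ for a \emph{single} radius $r$ makes $z$ a regular point (Theorem \ref{thm_onescale}), whereas the criterion behind \eqref{known} requires this for all small radii. It follows that
\begin{equation}\label{main3}
d_B(S\cap\mathcal K)\le1,
\end{equation}
which closes the gap between the two bounds in \eqref{known}. For comparison, the best such bound for the NSE that we know from the literature is $15/13$ \citep{LCR26}. A single-scale criterion for the stationary NSE in five dimensions was found by \citet{LY26}.

The proof of \eqref{main1} starts from the identity
\[
\frac{\mathrm d}{\mathrm dt}\int_\T F(u)+\int_\T\Big(F''(u)u_{xx}^2+\tfrac13\big(2F'''(u)-F''''(u)\big)u_x^4\Big)=0 .
\]
For exponential $F$ this gives the Lyapunov functionals of \citet{SW05}; see also \citet{BR09} and \citet{W11}. They control the positive part of $u$ but give little information on deep, narrow valleys. We exploit the fact that the quartic term is produced by the nonlinearity itself. It therefore survives when a solution of large amplitude $K$ is viewed on the time scale $r^4/K$, and it yields local estimates that are uniform in $K$. This is the intrinsic scaling of degenerate parabolic equations \citep{DB93,KL00}.

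The main new step is Lemma \ref{lem_valley}. In a deep valley $u$ has essentially one sign, so conservation of mass forces the valley to remain visible at the end of its time scale. This gives a reverse H\"older inequality \emph{at a fixed time}, which improves itself by the argument of \citet{G73}. We combine it with a decay estimate for the mean oscillation. The latter uses a short-time, local-in-space argument in the spirit of \citet{JS14}.

The difficulty in \eqref{main3} is that $u_{xx}$ does not see the mean slope, which may be arbitrarily large. We deal with this by using $\int u_x^3$. This quantity is conserved by the nonlinear part of the equation, as it is for the compacton equation of \citet{RH93}, and it is uniformly convex or concave near a large slope.

Section \ref{sec_prelims} introduces entropy solutions, proves the uniform local estimates and recalls the known facts about the singular set. In Section \ref{sec_main} we prove higher integrability (Section \ref{sec_higher}), then \eqref{main1} and \eqref{main2} (Section \ref{sec_Hdelta}), and finally \eqref{main3} (Section \ref{sec_onescale}).

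\section{Preliminaries}\label{sec_prelims}
For $z=(x,t)$ we write $B_r(x)=(x-r,x+r)$ and $Q_r(z)=B_r(x)\times(t-r^4,t)$, and we omit the centre when it is the origin. Functions on $\T$ are regarded as periodic functions on $\RR$. Unless stated otherwise, $C$ denotes an absolute constant. For $\delta\in(0,1)$ and an interval $B$ we equip $H^\delta(B)$ with the Sobolev--Slobodeckij norm.

The centred Hardy--Littlewood maximal operator on $\RR$ is denoted by $M$. It is bounded on $L^2$, and for integrable $f\ge0$ and $\lambda>0$ we have
\begin{equation}\label{maximal}
|\{Mf>\lambda\}|\le\frac C\lambda\int_{\{f>\lambda/2\}}f,\qquad \int_{\{f>\lambda\}}f\le2\lambda\,|\{Mf>\lambda/2\}| .
\end{equation}
The second inequality follows from the Calder\'on--Zygmund decomposition at height $\lambda$.

\subsection{Entropy solutions}
It is convenient to introduce a viscosity $\nu>0$ and to consider
\begin{equation}\label{SGMnu}
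u_t+\nu u_{xxxx}+\p_{xx}u_x^2=0 .
\end{equation}
A \emph{weak solution} on a bounded cylinder $Q=B\times I$ is a distributional solution with $u\in L^\infty(I;L^2(B))$ and $u_{xx}\in L^2(Q)$. By interpolation,
\begin{equation}\label{interp}
u\in L^{10}(Q),\qquad u_x\in L^{10/3}(Q).
\end{equation}
We always use the representative that is weakly continuous from $\overline I$ into $L^2(B)$. Thus $u(t)$ is defined for every $t\in\overline I$, including the final time.

We call $F\in C^4(\RR)$ an \emph{entropy} if $F'''$, $F''''$ and $(1+|s|)^{-1/2}F''(s)$ are bounded and
\[
F''\ge0,\qquad \nu F''''\le2F''' .
\]

\begin{definition}[Entropy solution]\label{def_entropy}
A weak solution of \eqref{SGMnu} on $Q$ is an \emph{entropy solution} if
\begin{equation}\label{EI}
\begin{split}
&\int_Q\Big(\nu F''u_{xx}^2+\tfrac13(2F'''-\nu F'''')u_x^4\Big)\phi\\
&\qquad\le\int_Q\Big(F\,(\phi_t-\nu\phi_{xxxx})-\tfrac13(5F''-4\nu F''')u_x^3\phi_x-(F'-2\nu F'')u_x^2\phi_{xx}\Big)
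\end{split}
\end{equation}
for every entropy $F$ and every nonnegative $\phi\in C_0^\infty(Q)$. Here $F$ and its derivatives are evaluated at $u$.
\end{definition}

The right-hand side is finite by \eqref{interp}. For $\nu=1$ and $F(s)=s^2/2$, \eqref{EI} is the local energy inequality that defines \emph{suitable} weak solutions. Hence entropy solutions of \eqref{SGM} are suitable.

Smooth solutions satisfy \eqref{EI} with equality. To see this, multiply \eqref{SGMnu} by $F'(u)\phi$ to obtain
\[
\int_QF\phi_t=\int_Q\big(\phi F''u_{xx}+\phi F'''u_x^2+2\phi_xF''u_x+\phi_{xx}F'\big)\big(\nu u_{xx}+u_x^2\big).
\]
Then integrate by parts using $u_x^2u_{xx}=(u_x^3)_x/3$, $u_xu_{xx}=(u_x^2)_x/2$ and $F'u_{xx}=F(u)_{xx}-F''u_x^2$.

If $u$ is an entropy solution with viscosity $\nu$, and if $r,K>0$ and $x,c\in\RR$, then
\begin{equation}\label{rescale}
\tilde u(y,t)=\frac{u(x+ry,\,r^4t/K)-c}{K}
\end{equation}
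is an entropy solution with viscosity $\nu/K$. Indeed, $F$ is an entropy for the viscosity $\nu/K$ if and only if $K^2F((\cdot-c)/K)$ is an entropy for the viscosity $\nu$.

\begin{theorem}[Existence of entropy solutions]\label{thm_exist}
For every $u_0\in L^2(\T)$ there is a function $u$ that is an entropy solution of \eqref{SGM} on $\T\times(0,T)$ for all $T>0$, with $u(0)=u_0$ and $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$.
\end{theorem}
\begin{proof}
For $\eps\in(0,1)$ consider $u_t+u_{xxxx}+\p_{xx}u_x^2=\eps\,\p_x(u_x^5)$ with mollified initial data. This semilinear parabolic problem has a smooth solution for as long as its $H^2$ norm stays bounded. Write $v=u_x$. Testing with $u$, $-u_{xx}$ and $u_{xxxx}$ gives
\begin{gather*}
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|u\|_2^2+\|v_x\|_2^2+\eps\|v\|_6^6=0,\\
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|v\|_2^2+\tfrac12\|v_{xx}\|_2^2+5\eps\int v^4v_x^2\le2\int v^2v_x^2\le\eps\int v^4v_x^2+\eps^{-1}\|v_x\|_2^2,\\
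\tfrac{\mathrm d}{\mathrm dt}\|v_x\|_2^2\le C\big(1+\|v\|_\infty^8\big)\|v_x\|_2^2 .
\end{gather*}
In the last line we used $\|(v^2)_{xx}\|_2\le C\|v\|_\infty\|v_x\|_2^{1/2}\|v_{xxx}\|_2^{1/2}$. Since $\|v\|_\infty^8\le C\|v\|_2^6\|v_{xx}\|_2^2$, these estimates show that the solution $u^\eps$ is global.

The first identity bounds $u^\eps$ in $L^\infty L^2\cap L^2H^2$, and hence in the spaces \eqref{interp}. It also gives $\eps(u^\eps_x)^5\to0$ in $L^{6/5}$. By the Aubin--Lions lemma, along a subsequence $u^\eps\to u$ and $u^\eps_x\to u_x$ in $L^2$ and almost everywhere. The limit is a weak solution with the stated initial value and bound.

Each $u^\eps$ satisfies \eqref{EI} with the additional term
\[
-\eps\int\big(F''(u^\eps)(u^\eps_x)^6\phi+F'(u^\eps)(u^\eps_x)^5\phi_x\big)
\]
on the right. Its first part is nonpositive, and its second part tends to zero because $F'(u^\eps)$ is bounded in $L^6$. The other integrands on the right are bounded in $L^{20/19}$, so their integrals converge. The left-hand side is lower semicontinuous, by weak convergence of $(\phi F''(u^\eps))^{1/2}u^\eps_{xx}$ in $L^2$ and by Fatou's lemma.
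\end{proof}

\subsection{Local estimates independent of the viscosity}
Fix a smooth function $\omega>0$ with $|\omega'|\le\omega$, such that $\omega(s)=s^{-2}$ for large negative $s$ and $\omega(s)=s^{-1/2}$ for large positive $s$. Define $F_0$ by
\[
F_0(0)=F_0'(0)=0,\qquad F_0''(s)=1+\int_{-\infty}^s\omega .
\]
For $\nu\le1$ all translates of $F_0$ are entropies, and $2F_0'''-\nu F_0''''\ge\omega$. Moreover
\begin{equation}\label{F0}
\frac{s^2}2\le F_0\le C\big(s^2+|s|^{5/2}\big),\qquad\frac1\omega\le C(1+s^2),\qquad\frac{(F_0'')^4}{\omega^3}+\frac{(F_0')^2+(F_0'')^2}{\omega}\le C(1+s^6).
\end{equation}
We say that $u$ is \emph{normalised} if it is an entropy solution on $Q_4$ with some viscosity $\nu\in(0,1]$ and
\[
\fint_{B_4}u(t)^2\le1\qquad\text{for all }t\in(-4^4,0].
\]

\begin{lemma}[Uniform local estimates]\label{lem_basic}
If $u$ is normalised then
\begin{equation}\label{basic1}
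\int_{Q_3}\big(\nu u_{xx}^2+\omega(u)u_x^4\big)+\int_{-3^4}^0\|u(t)\|_{L^\infty(B_3)}^8\dd t\le C .
\end{equation}
Moreover, for almost every $s\in(-2,0)$, all $t\in(s,0]$ and all $c\in[-2,2]$,
\begin{equation}\label{basic2}
\int_{B_1}|u(t)-c|^2\le2\int_{B_2}F_0(u(s)-c)+C(t-s)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta(x,t)\in[0,1]$ be smooth and vanish near $x=\pm4$. Use \eqref{EI} with $F=F_0(\cdot-c)$ and with $\phi$ equal to $\zeta^8$ times a cutoff in time. We have $|(\zeta^8)_x|\le C\zeta^7$, $|(\zeta^8)_{xx}|\le C\zeta^6$ and $|(\zeta^8)_t|+|(\zeta^8)_{xxxx}|\le C\zeta^4$. By Young's inequality and \eqref{F0}, the terms containing $u_x^3$ and $u_x^2$ can be absorbed by the quartic term, which is finite by \eqref{EI}. This leaves
\begin{equation}\label{cacc}
\begin{split}
&\int\zeta^8F_0(u(t)-c)+\int_s^t\!\!\int\zeta^8\Big(\nu u_{xx}^2+\tfrac16\omega(u-c)u_x^4\Big)\\
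&\qquad\le\int\zeta^8F_0(u(s)-c)+C\int_s^t\!\!\int\zeta^4\big(1+|u-c|^6\big)
\end{split}
\end{equation}
for almost all $s<t$. It extends to all $t\in(s,0]$ by weak continuity of $u$ and convexity of $F_0$. By considering rational $c$ first, we can choose the exceptional set of $s$ independently of $c$.

Take $c=0$, and let $\zeta$ equal $1$ on $Q_3$ and vanish near $t=-4^4$. Put $n=1+u^2$ and $D(t)=\int\zeta^8\omega(u)u_x^4\dd x$. Since $\int_{B_4}n\le16$,
\[
\sup_x\zeta^2n\le C+2\int\zeta^2|u||u_x|\le C+2\Big(\int\frac{\zeta^8u_x^4}{n}\Big)^{1/4}\Big(\int_{B_4}n\Big)^{3/4}\le C\big(1+D^{1/4}\big).
\]
Hence $\int\zeta^4n^3\le C(1+D^{1/2})$, and \eqref{cacc} gives $\int D\dd t\le C+C\int D^{1/2}\dd t$. Thus $\int D\dd t\le C$. Together with \eqref{cacc} and the bound $\|u(t)\|_{L^\infty(B_3)}^8\le C(1+D(t))$ for $t>-3^4$, this proves \eqref{basic1}.

Now take $\zeta=\zeta(x)$ supported in $B_2$ and equal to $1$ on $B_1$. By \eqref{basic1},
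\[
\int_s^t\!\!\int_{B_2}u^6\le8\int_s^t\|u\|_{L^\infty(B_2)}^4\le C(t-s)^{1/2},
\]
so \eqref{cacc} gives \eqref{basic2}.
\end{proof}

\subsection{The singular set}
In this subsection $\nu=1$ and $u$ is a suitable weak solution. We use the following published results.

\begin{theorem}[Known regularity criteria]\label{thm_known}
There are absolute constants $\eps_*,\eps_1>0$ with the following properties.
\begin{enumerate}
\item[(i)] \citep[Theorem 1.6(ii)]{BOS21} If $u$ is suitable on $Q_r(z)$ and $r^{-2}\int_{Q_r(z)}|u_x|^3\le\eps_*$, then $|u_x|\le C/r$ on $Q_{r/2}(z)$.
\item[(ii)] \citep[Theorem 3.1]{O19} A weak solution is smooth on every open cylinder on which $u_x$ is bounded.
\item[(iii)] \citep[Theorem 1.1]{OR19} If $u$ is suitable on $\T\times(0,\infty)$ and
\[
\limsup_{r\to0}\frac1r\int_{t-r^4}^{t+r^4}\!\!\int_{B_r(x)}u_{xx}^2\le\eps_1,
\]
then $u$ is H\"older continuous near $(x,t)$. The points near which $u$ is not H\"older continuous form a $\mathcal P^1$-null set.
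\end{enumerate}
\end{theorem}
(The cited form of (i) bounds a H\"older seminorm of $u_x$. The supremum bound follows from this and the hypothesis.)

We call $z$ \emph{regular} if $u_x$ is bounded on $Q_r(z)$ for some $r>0$, and we let $S$ be the set of all other points. This definition makes sense at the final time as well.

At interior points it agrees with the usual definitions. If $z$ is regular, then the hypothesis of (i) holds with strict inequality for small $r$. It still holds after $z$ is moved slightly forward in time, so $u$ is smooth near $z$ by (ii). Conversely, suppose that $u$ is continuous near $z$. For a cutoff $\zeta$ and $w=u-u(z)$, one integration by parts and Young's inequality give
\[
\int\big(\zeta^2u_x^2+\zeta^3|u_x|^3+\zeta^2|w|u_x^2\big)\dd x\le\eta\int\zeta^4u_{xx}^2\dd x+C_{\eta,\zeta}\int_{\operatorname{supp}\zeta}(w^2+w^6)\dd x
\]
for every $\eta>0$. Combining this with the local energy inequality for $w$, with $\phi=\zeta^4$, and rescaling, we obtain $r^{-2}\int_{Q_r(z)}|u_x|^3\le C\sup_{Q_{2r}(z)}(w^2+w^6)$. So $z$ is regular by (i). In particular $S$ is closed in the interior of the domain, and $\mathcal P^1(S)=0$ in the setting of (iii).

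Finally, testing \eqref{SGM} with a bump function on $B_\rho(x)$ shows that
\begin{equation}\label{osc}
|u_x|\le L\ \text{ on }Q_\rho(z)\quad\Longrightarrow\quad\osc_{Q_\rho(z)}u\le C\big(L\rho+L^2\rho^2\big).
\end{equation}

\subsection{A H\"older estimate for the slope}
If $u$ solves \eqref{SGM} then $v=u_x$ solves
\begin{equation}\label{veq}
v_t+v_{xxxx}+\p_{xxx}v^2=0 .
\end{equation}
The next lemma follows from the localised representation formula used by \citet{O19}.

\begin{lemma}[H\"older estimate]\label{lem_holder}
Let $\tau\le1$, and let $v$ be a smooth solution of \eqref{veq} on $B_1\times[0,\tau]$ with $|v|\le1$. If $\tau=1$, or if $[v(0)]_{C^{1/2}(B_1)}\le1$, then $[v(\tau)]_{C^{1/2}(B_{1/2})}\le C$.
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then $(\p_t+\p_x^4)(\chi v)=\sum_{k=0}^3\p_x^kh_k$ with $|h_k|\le C$. The biharmonic heat kernel satisfies $\|\p_x^k\Phi(t)\|_{L^1}\le Ct^{-k/4}$ for $k\le4$. Hence $[\p_x^k\Phi(t)*h]_{C^{1/2}}\le Ct^{-k/4-1/8}\|h\|_{L^\infty}$ for $k\le3$. These powers of $t$ are integrable, and convolution with $\Phi(t)$ is uniformly bounded on $C^{1/2}$. The claim follows from Duhamel's formula.
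\end{proof}

\section{Proof of the main results}\label{sec_main}

\subsection{Higher integrability}\label{sec_higher}
We first show that a solution which is small at the final time, and whose positive part is nearly flat, cannot have been large shortly before.

\begin{lemma}[Valleys remain visible]\label{lem_valley}
There are absolute constants $N\ge2$ and $\eta>0$ with the following property. Suppose that both $u$ and $u(Nx,N^4t)$ are normalised, and that
\begin{equation}\label{valley_hyp}
\int_{B_{2N}}|u(0)|+\int_{Q_{2N}\cap\{u>0\}}\omega(u)u_x^4\le\eta .
\end{equation}
Then $\fint_{B_1}u(t)^2\le1$ for all $t\in[-1,0]$.
\end{lemma}
\begin{proof}
In this proof $C$ does not depend on $N$ or $\eta$. We have $\int_{B_{2N}}(1+u(t)^2)\le CN$. Applying \eqref{basic1} to $u(Nx,N^4t)$ gives $\int_{Q_{2N}}\omega(u)u_x^4\le CN$. By the Cauchy--Schwarz inequality and \eqref{F0},
\[
\int_{-2}^0\int_{B_{2N}}u_x^2\le CN .
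\]
Let $\chi\in C_0^\infty(B_{2N};[0,1])$ equal $1$ on $B_N$, with $|\p_x^k\chi|\le CN^{-k}$ for $k\le4$. Testing \eqref{SGMnu} with $\chi$ gives, for $t\in[-2,0]$,
\begin{equation}\label{mass}
\Big|\int u(t)\chi\Big|\le\eta+\int_{-2}^0\int\big(|u||\chi_{xxxx}|+u_x^2|\chi_{xx}|\big)\le\eta+\frac CN .
\end{equation}

Put $p(t)=\int_{B_{2N}\cap\{u(t)>0\}}|u_x|\dd x$. For almost every $t$, either $u(t)>0$ throughout $B_{2N}$, or $u_+(t)$ vanishes somewhere and so $u_+(t)\le p(t)$ on $B_{2N}$. Since $|u|=2u_+-u$, in both cases
\[
\int|u(t)|\chi\le\Big|\int u(t)\chi\Big|+8Np(t).
\]
H\"older's inequality, \eqref{valley_hyp} and \eqref{F0} give $\int_{-2}^0p\le C\eta^{1/4}N^{3/4}$. For $\eta\le1$ we conclude from \eqref{mass} that
\[
A:=\int_{-2}^0\int_{B_2}|u|\le\frac CN+CN^2\eta^{1/4}.
\]
Since $F_0(s)\le C|s|^{1/2}(1+s^2)$, the Cauchy--Schwarz inequality and \eqref{basic1} give $\int_{-2}^0\int_{B_2}F_0(u)\le CA^{1/2}$. Let $t\in[-1,0]$ and $\theta\in(0,1)$. Averaging \eqref{basic2}, with $c=0$, over $s\in(t-\theta,t)$ yields
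\[
\int_{B_1}u(t)^2\le C\theta^{-1}A^{1/2}+C\theta^{1/2}.
\]
It remains to choose $\theta$ small, then $N$ large, and then $\eta$ small.
\end{proof}

Iterating the lemma over scales, we can control the recent past of a solution by the maximal function of its final state.

\begin{theorem}[Higher integrability at a fixed time]\label{thm_higher}
There is an absolute constant $\gamma>0$ such that every normalised solution satisfies
\begin{equation}\label{higher}
\int_{B_1}|u(0)|^{2+\gamma}\le C .
\end{equation}
Moreover, there is a function $\Lambda\ge1$ with $\int_{B_1}\Lambda^2\le C$ such that
\begin{equation}\label{allscales}
\fint_{B_\rho(x)}u(t)^2\le\lambda^2\qquad\text{for all }t\in(-\rho^4/\lambda,0]
\end{equation}
whenever $x\in B_1$, $0<\rho\le1/2$ and $\Lambda(x)\le\lambda<\infty$.
\end{theorem}
\begin{proof}
Define the following functions on $\RR$, extended by zero outside $B_2$:
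\[
d(x)=2-|x|,\qquad H(x)=d(x)^{1/2}|u(x,0)|,\qquad g(x)=\int_{-1}^0\omega(u)u_x^4\dd t .
\]
Then $\|H\|_{L^2}+\|g\|_{L^1}\le C$ by \eqref{basic1}. For $x\in B_2$ let
\[
\Lambda(x)=C_0\,d(x)^{-1/2}\big(1+MH(x)+Mg(x)^{2/5}\big),
\]
where $C_0\ge(32N)^{1/2}$ is an absolute constant fixed below. Since $MH$ is bounded in $L^2$ and $Mg$ is bounded in weak $L^1$, we have $\int_{B_1}\Lambda^2\le C$.

\medskip\noindent\emph{Step 1.} Prove \eqref{allscales} for $x\in B_2$, $\rho\le d(x)/2$ and $\lambda\ge\Lambda(x)$.

\smallskip
Write $d=d(x)$. If $\rho\ge d/(8N)$, the left-hand side of \eqref{allscales} is at most $4/\rho\le32N/d\le\lambda^2$. By induction it suffices to prove \eqref{allscales} for a given $\rho<d/(8N)$, assuming it for all radii in $[4\rho,d/2]$.

Let $\tilde u(y,t)=\lambda^{-1}u(x+\rho y,\rho^4t/\lambda)$, which has viscosity $\nu/\lambda\le1$. The assumption at the radii $4\rho$ and $4N\rho$ says exactly that $\tilde u$ and $\tilde u(Ny,N^4t)$ are normalised. Since $d(\cdot)\ge d/2$ on $B_{2N\rho}(x)$,
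\[
\int_{B_{2N}}|\tilde u(0)|\le\frac{CN}{\lambda}\,d^{-1/2}MH(x)\le\frac{CN}{C_0}.
\]
For $s>0$ we have $\omega(s/\lambda)\le C\lambda^{1/2}\omega(s)$. Hence
\[
\int_{Q_{2N}\cap\{\tilde u>0\}}\omega(\tilde u)\tilde u_y^4\le\frac{C\lambda^{1/2}}{\lambda^3\rho}\int_{B_{2N\rho}(x)}g\le\frac{CN}{\lambda^{5/2}}\,Mg(x)\le\frac{CN}{C_0^{5/2}} .
\]
We fix $C_0$ so large that $\tilde u$ satisfies \eqref{valley_hyp}. The conclusion of Lemma \ref{lem_valley} is then \eqref{allscales} at the radius $\rho$. As $d\ge1$ on $B_1$, this proves the second claim of the theorem.

\medskip\noindent\emph{Step 2.} Deduce a reverse H\"older inequality.

\smallskip
For $r\le d(x)/2$, Step 1 with $t=0$ gives $\fint_{B_r(x)}H^2\le\frac32d(x)\Lambda(x)^2$. For any $x\in\RR$ and $r>d(x)/2$ we have $d(\cdot)\le3r$ on $B_r(x)$, and so $\fint_{B_r(x)}H^2\le12$. Therefore
\[
M(H^2)\le C\big(1+MH+(Mg)^{2/5}\big)^2\qquad\text{on }\RR .
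\]
By \eqref{maximal} there are absolute constants $\lambda_0\ge1$ and $c_0\in(0,1)$ such that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{level}
\int_{\{H>\lambda\}}H^2\le2\lambda^2\big|\{M(H^2)>\lambda^2/2\}\big|\le C\lambda\int_{\{H>c_0\lambda\}}H+C\lambda^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 3.} Prove \eqref{higher}.

\smallskip
Let $0<\gamma\le1/4$, $L>\lambda_0$ and $H_L=\min(H,L)$. Multiply \eqref{level} by $\gamma\lambda^{\gamma-1}$ and integrate over $(\lambda_0,L)$. By Fubini's theorem,
\[
\int H^2H_L^\gamma\le C+C\gamma\int H\,H_L^{1+\gamma}\le C+C\gamma\int H^2H_L^\gamma ,
\]
with $C$ independent of $\gamma$ and $L$. The integrals are finite, so the last term can be absorbed if $\gamma$ is small. Now let $L\to\infty$.
\end{proof}

\subsection{The $H^\delta$ estimate}\label{sec_Hdelta}

\begin{theorem}[Regularity beyond the energy class]\label{thm_main}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $u$ be an entropy solution of \eqref{SGM} on $Q_4$, and let $K_0=1+\sup_t\|u(t)\|_{L^2(B_4)}$. Then
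\begin{equation}\label{Hdelta}
\|u(0)\|_{H^\delta(B_1)}\le CK_0,
\end{equation}
and the set $S_0=\{x\in B_1:(x,0)\in S\}$ satisfies
\begin{equation}\label{slice}
\big|\{x:\operatorname{dist}(x,S_0)<r\}\big|\le CK_0\,r^\delta\qquad\text{for }0<r\le1/8 .
\end{equation}
\end{theorem}
\begin{proof}
We measure oscillation on the time scale determined by its own size. For an entropy solution on $Q_4$ with viscosity $\nu$, call $k>0$ \emph{admissible} for $(x,r)$ if, with $\tau=r^4/\max(k,\nu)$, we have $B_r(x)\times(-\tau,0)\subset Q_4$ and there is $c\in\RR$ such that
\[
\fint_{B_r(x)}|u(t)-c|^2\le k^2\qquad\text{for all }t\in(-\tau,0].
\]
Let $a(x,r)$ be the infimum of the admissible numbers. Every $k>a(x,r)$ is admissible. The function $a(\cdot,r)$ is Borel, since $k$ and $c$ may be restricted to the rationals. If $\tilde a$ is the corresponding quantity for the rescaled solution \eqref{rescale} on $Q_4$, then
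\begin{equation}\label{ascale}
a(x+ry,r\rho)\le K\,\tilde a(y,\rho).
\end{equation}

\medskip\noindent\emph{Step 1.} Show that for each $\eps>0$ there is $J_0(\eps)$ such that every normalised solution satisfies
\begin{equation}\label{average}
\frac1J\sum_{j=J+1}^{2J}\int_{B_1}a(y,4\cdot2^{-j})\dd y\le\eps\qquad\text{for all }J\ge J_0(\eps).
\end{equation}

\smallskip
By Theorem \ref{thm_higher}, $a(y,\rho)\le\Lambda(y)$ for $y\in B_1$ and $\rho\le1/2$. Fix $\lambda\ge1$, and let $\kappa\le\lambda^{-2}$ be a small power of $1/2$ that depends only on $\lambda$. For $\rho=2^{-i}$ with $i\ge3$, set
\[
\tau_\rho=\frac{\kappa^3\rho^4}{\lambda},\qquad e(y,\rho)=\frac1\rho\int_{-2\tau_\rho}^{-\tau_\rho}\int_{B_{2\rho}(y)}\omega(u)u_x^4 .
\]
These time intervals are disjoint, so \eqref{basic1} gives
\begin{equation}\label{esum}
\sum_{i\ge3}\int_{B_1}e(y,2^{-i})\dd y\le C .
\end{equation}
We claim that
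\begin{equation}\label{claim}
\Lambda(y)\le\lambda\ \text{ and }\ e(y,\rho)\le\kappa^6\quad\Longrightarrow\quad a(y,\kappa\rho)\le1/\lambda .
\end{equation}

Under these hypotheses $\tilde u(x,t)=\lambda^{-1}u(y+\rho x,\rho^4t/\lambda)$ is normalised, by \eqref{allscales}. For $s$ in a subset of $(-2\tau_\rho,-\tau_\rho)$ of positive measure we have $\int_{B_{2\rho}(y)}\omega(u)u_x^4\dd x\le2\lambda\kappa^3\rho^{-3}$ at time $s$. For such $s$, H\"older's inequality, \eqref{F0} and \eqref{allscales} give
\[
\Big(\osc_{B_{2\rho}(y)}u(s)\Big)^4\le\int_{B_{2\rho}(y)}\omega(u)u_x^4\ \Big(\int_{B_{2\rho}(y)}\omega(u)^{-1/3}\Big)^3\le C\lambda^3\kappa^3 .
\]
So at the corresponding time in $(-2\kappa^3,-\kappa^3)$, the oscillation of $\tilde u$ over $B_2$ is at most $C\kappa^{3/4}$. Let $c\in[-2,2]$ be its mean over $B_2$ at that time. Applying \eqref{basic2} to $\tilde u$ we obtain
\[
\int_{B_1}|\tilde u(t)-c|^2\le C\kappa^{3/2}\qquad\text{for }t\in[-\kappa^3,0].
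\]
Hence $\fint_{B_{\kappa\rho}(y)}|u(t)-\lambda c|^2\le C\lambda^2\kappa^{1/2}$ for $t\in[-\tau_\rho,0]$. We choose $\kappa$ so that the right-hand side is at most $\lambda^{-2}$. Since $\lambda(\kappa\rho)^4\le\tau_\rho$, the number $1/\lambda$ is admissible for $(y,\kappa\rho)$. This proves \eqref{claim}.

Let $E_j=\{y\in B_1:\Lambda(y)\le\lambda,\ a(y,2^{-j})>1/\lambda\}$, where $2^{-j}\le\kappa/8$. By \eqref{esum} and \eqref{claim}, $\sum_j|E_j|\le C\kappa^{-6}$. Moreover
\[
\int_{B_1}a(y,2^{-j})\dd y\le\frac2\lambda+\int_{B_1\cap\{\Lambda>\lambda\}}\Lambda+\lambda|E_j|\le\frac C\lambda+\lambda|E_j| .
\]
For large $J$ the left-hand side of \eqref{average} is therefore at most $C/\lambda+C\lambda\kappa^{-6}/J$. We choose $\lambda$ first and then $J_0$.

\medskip\noindent\emph{Step 2.} Treat the case of small oscillation.

\smallskip
From now on $u$ is the solution in the statement, so $\nu=1$. Let $x\in B_2$ and $r\le1$. We claim that there is an absolute constant $\eps_0\in(0,1)$ such that $a(x,r)<\eps_0$ implies
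\begin{equation}\label{small}
(y,0)\notin S\quad\text{and}\quad a(y,\rho)\le C\rho/r\qquad\text{for }y\in B_{r/8}(x),\ \rho\le r/8 .
\end{equation}
Indeed, for a suitable $c$ the function $\tilde u(y,t)=u(x+ry/4,(r/4)^4t)-c$ is normalised, and $\|\tilde u(t)\|_{L^2(B_4)}\le C\eps_0$. By the Gagliardo--Nirenberg inequality and \eqref{basic1},
\[
\int_{Q_3}|\tilde u_y|^3\le C\int_{-3^4}^0\|\tilde u\|_{L^2(B_3)}^{5/4}\|\tilde u\|_{H^2(B_3)}^{7/4}\dd t\le C\eps_0^{5/4}.
\]
For small $\eps_0$, Theorem \ref{thm_known}(i) gives $|u_x|\le C/r$ on $Q_{r/4}(x,0)$. Now \eqref{small} follows from \eqref{osc}.

\medskip\noindent\emph{Step 3.} Iterate.

\smallskip
Let $b(x,r)=a(x,r)$ if $a(x,r)\ge\eps_0$, and let $b(x,r)=0$ otherwise. For a sufficiently large absolute constant $J\ge3$,
\begin{equation}\label{contract}
\frac1J\sum_{j=J+1}^{2J}\fint_{B_{r/8}(x)}b(y,2^{-j}r)\dd y\le\frac12\,b(x,r)\qquad\text{for }x\in B_2,\ r\le1 .
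\end{equation}
Indeed, if $b(x,r)=0$ then the left-hand side vanishes by \eqref{small}. Otherwise $K=\max(2a(x,r),1)$ is admissible, with some constant $c$, and $K\le2b(x,r)/\eps_0$. The function $K^{-1}\big(u(x+ry/4,(r/4)^4t/K)-c\big)$ is then normalised. So \eqref{contract} follows from \eqref{ascale} and from \eqref{average} with $\eps=\eps_0/4$.

Let $Z(r)=\int_{B_{1+r}}b(x,r)\dd x$. Integrating \eqref{contract} over $x\in B_{1+r}$ shows that $Z(2^{-j}r)\le Z(r)/2$ for some $j\in\{J+1,\dots,2J\}$. Since $Z(1)\le4K_0$, we obtain radii $1=r_0>r_1>\dots$ with
\begin{equation}\label{decay}
2^{-2J}\le r_{k+1}/r_k\le2^{-J},\qquad Z(r_k)\le4K_0\,2^{-k}.
\end{equation}
In particular $2^{-k}\le r_k^\sigma$, where $\sigma=1/(2J)$.

\medskip\noindent\emph{Step 4.} Conclude.

\smallskip
By \eqref{small}, $b(x,r_k)\ge\eps_0$ whenever $\operatorname{dist}(x,S_0)<r_k/8$. So the set of such $x$ has measure at most $CK_02^{-k}$. Choosing $k$ with $r_{k+1}<8r\le r_k$ gives \eqref{slice} for any $\delta\le\sigma$.

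Next let $x\in B_1$ and $k\ge1$. If $b(x,r_k)=0$ then $a(x,r_{2k})\le C2^{-k}$ by \eqref{small}. Otherwise
\[
a(x,r_{2k})\le b(x,r_{2k})+\eps_0\le b(x,r_{2k})+b(x,r_k).
\]
Hence \eqref{decay} gives $\int_{B_1}a(x,r_{2k})\dd x\le CK_02^{-k}$, and this is also true for $k=0$.

Given $h\in(0,1/2]$, choose $k$ with $r_{2k+2}<2h\le r_{2k}$, and put $r=r_{2k}$. Write $\Delta_h(y)=u(y+h,0)-u(y,0)$. Then
\[
\int_{B_1}|\Delta_h|\le\frac2r\int_{B_1}\int_{B_{r/2}(x)}|\Delta_h(y)|\dd y\dd x\le8\int_{B_1}a(x,r)\dd x\le CK_0\,h^{\sigma/2}.
\]
On the other hand $u(x,t/K_0)/K_0$ is normalised, so $\|u(0)\|_{L^{2+\gamma}(B_1)}\le CK_0$ by \eqref{higher}. Interpolating between $L^1$ and $L^{2+\gamma}$,
\[
\|\Delta_h\|_{L^2(-1,1-h)}\le CK_0\,h^{\delta_0},\qquad\delta_0=\frac{\sigma\gamma}{4(1+\gamma)} .
\]
This gives \eqref{Hdelta} with $\delta=\delta_0/2$.
\end{proof}

\begin{corollary}[The periodic problem]\label{cor_torus}
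Let $0<t_0<T<\infty$, and let $u$ be an entropy solution of \eqref{SGM} on $\T\times(0,T)$ with $\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}$ for all $t$. Then \eqref{main1} and \eqref{main2} hold for every $t\in[t_0,T]$, with $C(t_0)$ independent of $u$ and $T$, and $u\in C^{\delta/8}([t_0,T];L^2(\T))$.

In particular, suppose that a smooth solution blows up at time $T$. Then its blow-up set has box-counting dimension at most $1-\delta$. As $t\to T$ we have $u(t)\to u(T)$ in $H^s$ for all $s<\delta$. The identity \eqref{energy} holds up to time $T$, and
\[
\int_t^T\|u_{xx}\|_{L^2(\T)}^2=O\big((T-t)^{\delta/8}\big).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm_main} to $(y,s)\mapsto u(x+ry,t+r^4s)$, where $r=\min(1,t_0^{1/4})/4$. Covering $\T$ by finitely many intervals $B_{r/2}(x)$ gives \eqref{main1} and \eqref{main2}.

By the equation, $\|u_t\|_{H^{-3}}\le C\|u_{xx}\|_{L^2}+C\|u_x\|_{L^2}^2\le C(1+\|u\|_{L^2})\|u_{xx}\|_{L^2}$. So $u\in C^{1/2}([0,T];H^{-3})$. Interpolation with \eqref{main1} gives continuity in $H^s$ for $s<\delta$, and H\"older continuity in $L^2$ with exponent $\delta/(6+2\delta)\ge\delta/8$. The remaining claims follow by passing to the limit in \eqref{energy}.
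\end{proof}

\subsection{Regularity from the dissipation at a single scale}\label{sec_onescale}
This section uses no entropy inequality other than the local energy inequality.

\begin{theorem}[Single-scale criterion]\label{thm_onescale}
There is an absolute constant $\eps>0$ with the following property. Let $u$ be a suitable weak solution of \eqref{SGM} on $\T\times(0,\infty)$, and let $Q_{4r}(z)\subset\RR\times(0,\infty)$. If
\[
\frac1r\int_{Q_{4r}(z)}u_{xx}^2\le\eps,
\]
then there is $\beta\in\RR$ such that $|u_x-\beta|\le\frac18(|\beta|+r^{-1})$ on $Q_r(z)$. In particular $z\notin S$.
\end{theorem}
\begin{proof}
We rescale to $z=0$ and $r=1$, and write $v=u_x$.

\medskip\noindent\emph{Step 1.} Choose a cylinder whose parabolic boundary is regular.

\smallskip
Let $g(x)=\int_{-4^4}^0v_x^2\dd t$ for $x\in B_4$, and let $g=0$ elsewhere. By \eqref{maximal} there are $x_-\in(-3,-2)$ and $x_+\in(2,3)$ with
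\begin{equation}\label{goodlines}
Mg(x_\pm)\le C\eps .
\end{equation}
For small $\eps$, Theorem \ref{thm_known}(iii) shows that $(x_\pm,t)\notin S$ for $t\in[-2,0)$. Since $\mathcal P^1(S)=0$, we can also choose $t_0\in(-2,-1)$ such that there are no singular points at time $t_0$ and $\int_{B_4}v_x(t_0)^2\le2\eps$.

Let $I=(x_-,x_+)$, let $x_*$ be its midpoint, and let $d(x)=\operatorname{dist}(x,\p I)$. Fix $\zeta\in C_0^\infty(B_1;[0,1])$ with $\zeta=1$ on $B_{1/2}$. For $x\in I$ let $m(x,t)$ be the mean of $v(\cdot,t)$ with respect to the weight $\zeta(2(\cdot-x)/d(x))^4$. Set
\[
\beta=m(x_*,t_0),\qquad\mu(x)=|\beta|+\frac1{d(x)}\ge\frac13 .
\]
Call $t_1\in[t_0,0)$ \emph{good} if $\overline I\times[t_0,t_1]$ does not meet $S$ and
\begin{equation}\label{boot}
|v-\beta|\le\mu/8\qquad\text{on }I\times[t_0,t_1].
\end{equation}
The time $t_0$ is good, because $|v(t_0)-\beta|\le C\eps^{1/2}$ on $I$. In the next steps we assume that $t_1$ is good and improve \eqref{boot}.

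\medskip\noindent\emph{Step 2.} Show that, for $x\in I$ and $t\in[t_0,t_1]$,
\begin{equation}\label{whitney}
\int_{B_{d(x)/4}(x)}|v(y,t)-m(x,t)|^2\dd y\le C\eps\,\mu(x).
\end{equation}

\smallskip
Fix the point $x$, and write $L=d(x)/2$, $B=B_L(x)$, $\phi=\zeta((\cdot-x)/L)^4$ and $m=m(x,t)$. Subscripts $x$ continue to denote spatial derivatives. By \eqref{boot}, $|v-\beta|\le\frac18(|\beta|+L^{-1})$ on $B$. We distinguish two cases.
\begin{itemize}
\item[(a)] If $|\beta|L<1$, then $|v|\le2/L$ on $B$. We let $G(s)=s^2/2$.
\item[(b)] If $|\beta|L\ge1$, then $|v-\beta|\le|\beta|/4$ on $B$. We let $G(s)=s^3/(6\beta)$.
\end{itemize}
In both cases $3/4\le G''\le5/4$ on the range of $v$ over $B$. Since $\int\phi\,(v-m)=0$, the quantity
\[
E(t)=\int\phi\,\big(G(v)-G(m)\big)
\]
is comparable to $\int\phi\,(v-m)^2$. Put $p=G'(v)-G'(m)$. Then
\[
|p_x|\le C|v_x|,\qquad\|p\|_{L^2(B)}\le CL\|v_x\|_{L^2(B)},\qquad L|\phi_x|+L^2|\phi_{xx}|\le C\phi^{1/2}.
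\]
By \eqref{veq},
\[
E'=\int\phi\,p\,v_t=-\int(\phi p)_{xx}v_{xx}-2\int(\phi p)_{xx}vv_x=:T_1+T_2,
\]
where $(\phi p)_{xx}=\phi G''v_{xx}+\phi G'''v_x^2+2\phi_xp_x+\phi_{xx}p$.

The term containing $G'''$ occurs only in case (b). There its contribution to $T_1$ is
\[
\frac1{3\beta}\int\phi_xv_x^3=-\int\frac{v-\beta}{3\beta}\big(\phi_{xx}v_x^2+2\phi_xv_xv_{xx}\big),
\]
and the factor $(v-\beta)/\beta$ is bounded. So in both cases Young's inequality gives
\[
T_1\le-\frac12\int\phi\,v_{xx}^2+\frac C{L^2}\int_Bv_x^2 .
\]
In case (a), the bound $|v|\le2/L$ gives $T_2\le\frac12\int\phi\,v_{xx}^2+CL^{-2}\int_Bv_x^2$. In case (b) we have $vv_x=\beta p_x$, and so the highest derivatives cancel:
\[
T_2=-2\beta\int(\phi p)_{xx}p_x=-\beta\int\big(3\phi_xp_x^2+2\phi_{xx}pp_x\big)\le\frac{C|\beta|}L\int_Bv_x^2 .
\]
Thus $E'\le C\mu(x)L^{-1}\int_Bv_x^2$ in both cases.

The interval $B$ lies in $B_{3L}(x_-)$ or in $B_{3L}(x_+)$, so $L^{-1}\int_Bg\le C\eps$ by \eqref{goodlines}. Also $E(t_0)\le C\eps\le C\eps\mu(x)$. Integrating in time proves \eqref{whitney}.

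\medskip\noindent\emph{Step 3.} Show that $|m(x,t)-\beta|\le C\eps^{1/2}\mu(x)$.

\smallskip
Move from $x_0=x$ to $x_*$ through points $x_k$ with $|x_{k+1}-x_k|=d(x_k)/4$, allowing the last step to be shorter. Each full step multiplies $d$ by $5/4$, and $\mu(x_k)\le\mu(x)$. The intervals in \eqref{whitney} for $x_k$ and $x_{k+1}$ overlap in a set of length at least $d(x_k)/4$. Therefore
\[
|m(x,t)-m(x_*,t)|\le C\sum_k\Big(\frac{\eps\mu(x)}{d(x_k)}\Big)^{1/2}\le C\Big(\frac{\eps\mu(x)}{d(x)}\Big)^{1/2}\le C\eps^{1/2}\mu(x).
\]
Let $\phi$ be the weight associated with $x_*$. By \eqref{veq} and \eqref{boot},
\[
|\p_tm(x_*,t)|\le C\Big|\int\big(\phi_{xxx}v_x-2\phi_{xx}vv_x\big)\Big|\le C(1+|\beta|)\|v_x(t)\|_{L^2(B_4)} .
\]
Hence $|m(x_*,t)-\beta|\le C\eps^{1/2}(1+|\beta|)\le C\eps^{1/2}\mu(x)$, which completes this step.

\medskip\noindent\emph{Step 4.} Improve \eqref{boot} and conclude.

\smallskip
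Fix $(x,t)\in I\times[t_0,t_1]$, and write $\mu=\mu(x)$ and $R=1/(2\mu)\le d(x)/2$. By \eqref{boot}, $R|v|\le1$ on $B_R(x)\times[t_0,t_1]$. Also $R^{3/2}[v(t_0)]_{C^{1/2}(I)}\le C\eps^{1/2}\le1$. Lemma \ref{lem_holder}, rescaled to $B_R(x)\times[\max(t_0,t-R^4),t]$, gives
\[
[v(t)]_{C^{1/2}(B_{R/2}(x))}\le C\mu^{3/2}.
\]
Compare $v(x,t)$ with its mean over $B_\rho(x)$, where $\rho=\eps^{1/2}R/2$. By Steps 2 and 3,
\[
|v(x,t)-\beta|\le C\mu^{3/2}\rho^{1/2}+C(\eps\mu/\rho)^{1/2}+C\eps^{1/2}\mu\le C\eps^{1/4}\mu .
\]
For small $\eps$, \eqref{boot} therefore holds with $\mu/16$ in place of $\mu/8$.

Since $v$ is smooth near $\overline I\times\{t_1\}$ and $\mu\ge1/3$, times slightly larger than $t_1$ are good. Now let $t_2<0$ be the limit of a strictly increasing sequence of good times. By \eqref{boot}, every point of $I\times\{t_2\}$ is regular, and so are $(x_\pm,t_2)$ by Step 1. Hence $t_2$ is good. It follows that all times in $[t_0,0)$ are good. Since $d\ge1$ on $B_1$, the theorem follows from \eqref{boot}.
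\end{proof}

\begin{corollary}[Box-counting dimension]\label{cor_box}
Let $u$ be a suitable weak solution of \eqref{SGM} on $\T\times(0,\infty)$, and let $\mathcal K\subset\T\times(0,\infty)$ be compact. As $r\to0$, the set $S\cap\mathcal K$ can be covered by $o(1/r)$ balls of radius $r$ in the parabolic metric $\max(|x-y|,|t-s|^{1/4})$. In particular $d_B(S\cap\mathcal K)\le1$, in both the parabolic and the Euclidean metric.
\end{corollary}
\begin{proof}
Let $z_1,\dots,z_n$ be a maximal $2r$-separated subset of $S\cap\mathcal K$. The balls of radius $2r$ about these points cover $S\cap\mathcal K$, and the cylinders $Q_r(z_i)$ are disjoint. For small $r$, Theorem \ref{thm_onescale} gives $\int_{Q_r(z_i)}u_{xx}^2>\eps r/4$ for each $i$. So $n\eps r/4$ is at most the integral of $u_{xx}^2$ over the $r$-neighbourhood of $S\cap\mathcal K$. This integral tends to zero, because $S\cap\mathcal K$ is compact and has Lebesgue measure zero.
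\end{proof}

\section*{Conclusion}
Smooth solutions and entropy solutions of the surface growth model obey an a priori bound in $H^\delta$, and at each time their singular set has dimension at most $1-\delta$. For every suitable weak solution, the space-time singular set locally has box-counting dimension at most $1$. The proofs rely on the entropies $F(u)$ and on the cubic quantity $\int u_x^3$, for which we know of no counterparts in the NSE.

These results do not settle global regularity. Our $\delta$ is small and we have not computed it, whereas a bound in $H^s$ with $s>1/2$ would exclude blow-up. The endpoint Serrin condition $u_x\in L^\infty_tL^1_x$ proposed by \citet{O19} also remains open. Two further questions are whether every suitable weak solution is an entropy solution, and whether the whole space-time singular set has dimension strictly less than $1$.

\end{document}
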